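\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hol}{\mathcal{H}ol(\mathbb{D})}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$H^\infty$ interpolation via the maximum principle]
{$H^{\infty}$ interpolation and embedding theorems via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30E05; Secondary 30H10, 30H20, 41A17}
\keywords{$H^{\infty}$ interpolation, Blaschke product, Rational function,
Hardy spaces, Weighted Bergman spaces}

\begin{abstract}
We give a short proof of the theorem of Baranov and Zarouf on the sharp growth
of $H^\infty$ interpolation constants for Hardy and weighted Bergman spaces.
The upper bound comes from a Poisson integral over one circle, and the lower
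bound from the maximum principle at one point of that circle. The argument is
the same for all these spaces and all $0<p<\infty$. It also gives the embedding
theorem for rational functions, with the exact range of degrees in which it is
sharp, and Zarouf's conjecture for spaces satisfying a doubling condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disc, $\T$ its boundary, and $\Hol$ the set of
functions holomorphic in $\D$. Let $m$ and $\mathcal A$ be normalized arc length
on $\T$ and normalized area on $\D$. We work with two scales of spaces
$X\subset\Hol$, where $0<p<\infty$. Each space has a probability measure $\mu$,
with $\|f\|_X^p=\int|f|^p\,{\rm d}\mu$, and an exponent $\alpha$:
\begin{enumerate}
\item the Hardy space $X=H^p$, for which $\mu=m$ and $\alpha=1/p$;
\item the Bergman space $X=A^p(\beta)$, $\beta>-1$, for which
\[
{\rm d}\mu=(\beta+1)(1-|z|^2)^\beta\,{\rm d}\mathcal A,
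\qquad \alpha=(2+\beta)/p.
\]
\end{enumerate}
The factor $\beta+1$ is absent in \cite{BZ19}; it affects only the constants.
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the parameters $n$
and $r$ introduced below, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{Effective $H^\infty$ interpolation}

For $\sigma=(\lambda_1,\dots,\lambda_n)\in\D^n$ put
\[
B_\sigma=\prod_{j=1}^n b_{\lambda_j},\qquad
b_\lambda(z)=\frac{\lambda-z}{1-\bar\lambda z}.
\]
A function $g$ \emph{interpolates} $f$ on $\sigma$, written
$g|_\sigma=f|_\sigma$, if $(f-g)/B_\sigma\in\Hol$. For $n\ge1$ and $0\le r<1$,
the quantities to be estimated are
\begin{align*}
c(\sigma,X,H^\infty)&=\sup_{\|f\|_X\le1}\,
\inf\big\{\|g\|_\infty:\ g\in H^\infty,\ g|_\sigma=f|_\sigma\big\},\\
C_{n,r}(X,H^\infty)&=\sup\big\{c(\sigma,X,H^\infty):\ \sigma\in\D^n,\
\max\nolimits_j|\lambda_j|\le r\big\}.
\end{align*}

Zarouf \cite{Zar13} found the order of $C_{n,r}$ for $H^p$ with even $p$ and for
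the unweighted space $A^2$; see \cite{Zar11} for weighted spaces. He showed that
in these cases the one-point sequence $\sigma_{n,r}=(r,\dots,r)\in\D^n$ is
extremal up to a constant. He also conjectured that, for spaces of moderate
growth,
\begin{equation}\label{eq:conj}
C_{n,r}(X,H^\infty)\asymp\varphi_X\Big(1-\frac{1-r}{n}\Big),
\end{equation}
where $\varphi_X(t)$ is the norm of evaluation at $t$. Baranov and Zarouf
\cite[Theorem 2.1]{BZ19} proved this for $H^p$ and $A^p(\beta)$ with $p\ge1$.
Related results for Beurling--Sobolev norms are in \cite{BZ23,ABZ}.

The proof in \cite{BZ19} is the only one known to us. It interpolates by the
projection onto the model space $H^2\ominus B_\sigma H^2$. Its upper bound
requires Hardy, Bloch and Bergman norm estimates for the reproducing kernel of
that space and its derivatives, Bernstein and Nikolskii inequalities for
rational functions, and a Green formula with fractional derivatives. Its lower
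bound uses Fej\'er means of powers of transplanted Dirichlet kernels.

In the present note we
\begin{enumerate}
\item prove the theorem of Baranov and Zarouf with none of these tools and no
division into cases (Theorem \ref{thm:interp});
\item prove their embedding theorem in the same way, and correct the range of
$n$ in its lower bound (Theorem \ref{thm:embed});
\item prove \eqref{eq:conj} under a doubling condition
(Theorem \ref{thm:general}).
\end{enumerate}

\subsection{Motivation from matrix analysis}

The infimum in the definition of $c(\sigma,X,H^\infty)$ equals the largest value
of $\|f(T)\|$ over contractions $T$ of the Euclidean space $\mathbb C^n$ with
minimal polynomial $\prod_j(z-\lambda_j)$; see \cite[Subsection 1.2]{BZ19}. So
$C_{n,r}(X,H^\infty)$ measures the worst case of the $X$-functional calculus for
such matrices with spectral radius at most $r$. This interpretation is not used
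below.

\subsection{Embedding theorems for rational functions}

Let $\mathcal R_{n,r}$ be the set of functions
\begin{equation}\label{eq:rat}
f=\frac PQ,\qquad Q(z)=\prod_{j=1}^n(1-\bar\lambda_jz),\qquad |\lambda_j|\le r,
\end{equation}
where $P$ is a polynomial of degree at most $n$. These are the rational
functions of degree at most $n$ with no poles in $\{|z|<1/r\}$. Put
\[
\mathcal E_{n,r}(H^\infty,X)=
\sup\big\{\|f\|_\infty:\ f\in\mathcal R_{n,r},\ \|f\|_X\le1\big\}.
\]
This constant was estimated for Hardy spaces in \cite{BZ14} and for Bergman
spaces in \cite[Theorem 2.3]{BZ19}.

\subsection{Outline of the paper}

The results are stated in Section \ref{sec:results}. The whole proof of Theorem
\ref{thm:interp} consists of Section \ref{sec:ingr} and Subsections
\ref{sub:up} and \ref{sub:low}. The other parts of Sections \ref{sec:upper} and
\ref{sec:lower} prove Theorem \ref{thm:embed}, and Section \ref{sec:general}
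proves Theorem \ref{thm:general}.

\section{Main results}\label{sec:results}

\begin{thm}\label{thm:interp}
Let $0<p<\infty$ and $\beta>-1$. For all $n\ge1$ and $r\in[0,1)$,
\[
C_{n,r}(H^p,H^\infty)\asymp\Big(\frac n{1-r}\Big)^{\frac1p},\qquad
C_{n,r}(A^p(\beta),H^\infty)\asymp\Big(\frac n{1-r}\Big)^{\frac{2+\beta}p}.
\]
The constants depend only on $\alpha$, and the lower bounds hold already for the
sequence $\sigma_{n,r}$.
\end{thm}

\begin{thm}\label{thm:embed}
Let $X=H^p$ or $X=A^p(\beta)$, with $0<p<\infty$ and $\beta>-1$. For all $n\ge1$
and $r\in[0,1)$,
\[
\mathcal E_{n,r}(H^\infty,X)\lesssim\Big(\frac n{1-r}\Big)^{\alpha},
\]
and the reverse estimate holds whenever $n>\alpha$. The constants depend only on
$p$ and $\beta$. For each fixed $n\le\alpha$ the reverse estimate fails as
$r\to1$.
\end{thm}

In \cite[Theorem 2.3]{BZ19} the reverse estimate is stated for all $n\ge1$, but
its proof assumes $n>2\lceil\beta\rceil+4$. By the last assertion above, a
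restriction on $n$ is necessary. None is needed in Theorem \ref{thm:interp}.

The next result is \eqref{eq:conj}, with ``moderate growth'' read as a doubling
condition. For rotation invariant spaces the function $\Phi$ below equals
$\varphi_X$.

\begin{thm}\label{thm:general}
Let $X\subset\Hol$ be any normed space for which
\[
\Phi(t)=\sup\big\{|f(z)|:\ \|f\|_X\le1,\ |z|\le t\big\}
\]
is finite and, for some $D,\kappa>0$, satisfies
\begin{equation}\label{eq:doubling}
\Phi(t')\le D\Big(\frac{1-t}{1-t'}\Big)^{\kappa}\Phi(t),\qquad 0\le t\le t'<1.
\end{equation}
Then $C_{n,r}(X,H^\infty)\asymp\Phi\big(1-\frac{1-r}n\big)$ for all $n\ge1$ and
$r\in[0,1)$, with constants depending only on $D$ and $\kappa$.
\end{thm}

\section{Main ingredients}\label{sec:ingr}

\subsection{Point evaluations}

For Theorem \ref{thm:interp} we need only two textbook facts about $X$ (see,
e.g., \cite{Zhu}): for $w\in\D$,
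\begin{equation}\label{eq:point}
|f(w)|\le\frac{\|f\|_X}{(1-|w|^2)^{\alpha}},\qquad\text{and}\qquad
u_w(z)=\frac{(1-|w|^2)^\alpha}{(1-\bar wz)^{2\alpha}}\ \text{ has }\
\|u_w\|_X=1.
\end{equation}
Indeed, $|u_w|=|b_w'|^\alpha$, so a change of variable gives
$\|u_w\cdot(f\circ b_w)\|_X=\|f\|_X$. Taking $f=1$ gives the second fact. The
first is the sub-mean value inequality $|h(0)|\le\|h\|_X$ for
$h=u_w\cdot(f\circ b_w)$.

\subsection{The choice of a circle}

Given $0<\eps\le\frac12$, put
\[
s=\eps^{1/n},\qquad \rho=\rho_\eps=\frac{r+s}{1+rs}\in(r,1),
\qquad\text{so that}\qquad \frac{\rho-r}{1-r\rho}=s.
\]
For $|\lambda|\le r$ and $|z|=\rho$, the standard inequality
$|b_\lambda(z)|\ge\frac{|z|-|\lambda|}{1-|\lambda||z|}$ gives
$|b_\lambda(z)|\ge s$, with equality for $\lambda=r$, $z=\rho$. Hence, for every
$\sigma\in\D^n$ with $\max_j|\lambda_j|\le r$,
\begin{equation}\label{eq:B}
|B_\sigma|\ge\eps\ \text{ on }\rho\T,\qquad\text{while}\qquad
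|b_r^n(\rho)|=\eps.
\end{equation}
Since $1-\rho=\frac{(1-r)(1-s)}{1+rs}$ and
$\frac1{2n}\le\frac{1-s^n}{n}\le1-s\le\log\frac1s$, we also have
\begin{equation}\label{eq:rho}
\frac{1-r}{4n}\le1-\rho\le\frac{1-r}{n}\,\log\frac1\eps.
\end{equation}

\subsection{An interpolation operator}

\begin{prop}\label{prop:key}
Let $B=B_\sigma$, where $\max_j|\lambda_j|\le r<\rho<1$. For every $f\in\Hol$
there is $g\in H^\infty$ such that $g|_\sigma=f|_\sigma$ and
\[
\|g\|_\infty\le\max_{\rho\T}|f/B|.
\]
\end{prop}

\begin{proof}
Expand $f/B=\sum_{k\in\mathbb Z}a_kz^k$ in the annulus $r<|z|<1$, and put
\[
g=f-B\sum_{k\ge0}(1-\rho^{2k})a_kz^k.
\]
This power series converges in $\D$, so $g\in\Hol$ and $g|_\sigma=f|_\sigma$. In
the annulus,
\[
\frac{g(z)}{B(z)}=\sum_{k<0}a_kz^k+\sum_{k\ge0}\rho^{2k}a_kz^k
=\sum_{k\in\mathbb Z}\rho^{|k|}\,a_k\rho^k\,z^k.
\]
The last series converges for $r<|z|<\rho^{-2}$, so $g$ extends holomorphically
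across $\T$. The numbers $a_k\rho^k$ are the Fourier coefficients of
$\zeta\mapsto(f/B)(\rho\zeta)$. Thus for $z\in\T$ the series is the Poisson
integral
\[
\frac{g(z)}{B(z)}=\int_\T\frac{1-\rho^2}{|\zeta-\rho z|^2}\,
\frac{f(\rho\zeta)}{B(\rho\zeta)}\,{\rm d}m(\zeta).
\]
The kernel is positive with integral $1$, and $|B|=1$ on $\T$. So
$|g|\le\max_{\rho\T}|f/B|$ on $\T$, and hence in $\D$.
\end{proof}

\begin{rem}
Estimating an interpolant by $f/B$ on a contour where $|B|$ is bounded below is
an idea of Carleson, from his proof of the corona theorem \cite{Car} (see also
\cite[Chapter VIII]{Gar}). There one uses $H^1$ duality and moves the contour of
integration, and that argument would also give Proposition \ref{prop:key}. Our
observation is that in the present problem the circle $\rho_\eps\T$ can serve as
the contour, at the cost of only a constant factor.
\end{rem}

\section{Proofs of the upper bounds}\label{sec:upper}

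In this section and the next we fix
\[
\eps=\tfrac12\,4^{-\alpha},\qquad \rho=\rho_\eps,\qquad
L=(1-\rho^2)^{-\alpha}.
\]
By \eqref{eq:rho}, $L\asymp\big(\frac n{1-r}\big)^\alpha$ with constants
depending only on $\alpha$.

\subsection{The upper bound in Theorem \ref{thm:interp}}\label{sub:up}

\begin{proof}
Let $\|f\|_X\le1$ and $\max_j|\lambda_j|\le r$. By \eqref{eq:point} and
\eqref{eq:B},
\begin{equation}\label{eq:fB}
|f/B_\sigma|\le L/\eps\quad\text{on }\rho\T.
\end{equation}
Proposition \ref{prop:key} now gives $C_{n,r}(X,H^\infty)\le L/\eps$.
\end{proof}

\subsection{The upper bound in Theorem \ref{thm:embed}}

We use the classical Bernstein--Walsh argument \cite{Wal}.

\begin{proof}
Let $f$ be as in \eqref{eq:rat}, with $\|f\|_X\le1$, and let
$\sigma=(\lambda_1,\dots,\lambda_n)$. The function
$f/B_\sigma=P/\prod_j(\lambda_j-z)$ is holomorphic in $\{|z|>r\}\cup\{\infty\}$.
By \eqref{eq:fB} and the maximum principle outside $\rho\T$,
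$\|f\|_\infty=\max_\T|f/B_\sigma|\le L/\eps$.
\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

\subsection{The lower bound in Theorem \ref{thm:interp}}\label{sub:low}

\begin{proof}
Take $u=u_\rho$ from \eqref{eq:point}. Then
\[
\|u\|_X=1,\qquad u(\rho)=L,\qquad
\|u\|_\infty=(1+\rho)^{2\alpha}L\le\frac{L}{2\eps}.
\]
Let $g\in H^\infty$ interpolate $u$ on $\sigma_{n,r}$. By the maximum principle
for $(u-g)/b_r^n$, we have $|u-g|\le|b_r^n|\,\|u-g\|_\infty$ in $\D$. At the
point $\rho$, where $|b_r^n|=\eps$, this gives
\[
L-\|g\|_\infty\le\eps\|u-g\|_\infty\le\frac L2+\|g\|_\infty.
\]
Hence $\|g\|_\infty\ge L/4$, and so $c(\sigma_{n,r},X,H^\infty)\ge L/4$.
\end{proof}

This completes the proof of Theorem \ref{thm:interp}.

\subsection{The lower bound in Theorem \ref{thm:embed}}

As in \cite{BZ19}, the test function is a power of a transplanted Dirichlet
kernel. We estimate its norm through its distribution function.

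\begin{proof}
Let $n>\alpha$. Put $N=\lfloor\alpha\rfloor+1\le n$,
$\ell=\lfloor n/N\rfloor\ge n/(2N)$, $b=-b_r$ and
\[
h(z)=\frac{1-b(z)^\ell}{1-z}=\frac{1+r}{1-rz}\sum_{k=0}^{\ell-1}b(z)^k.
\]
The second expression shows that $h^N\in\mathcal R_{n,r}$ and that
$\|h\|_\infty=h(1)=M$, where $M=\ell\frac{1+r}{1-r}\asymp\frac n{1-r}$. The
first shows that $|h(z)|\le2/|1-z|$. Since
$\mu\{|1-z|<\delta\}\lesssim\delta^{\alpha p}$ for all $\delta>0$, we get
$\mu\{|h|>t\}\lesssim t^{-\alpha p}$ for all $t>0$. As $N>\alpha$,
\[
\|h^N\|_X^p=Np\int_0^Mt^{Np-1}\mu\{|h|>t\}\,{\rm d}t\lesssim M^{(N-\alpha)p}.
\]
Therefore $\|h^N\|_\infty/\|h^N\|_X\gtrsim M^\alpha$.
\end{proof}

\subsection{Failure of the lower bound for $n\le\alpha$}

\begin{proof}
Fix $n\le\alpha$ and let $f=P/Q$ be as in \eqref{eq:rat}, with $\|f\|_X\le1$.
Then $\|P\|_X\le2^n$. Since $P$ lies in a fixed finite-dimensional space,
$\|P\|_\infty\le K$ for some $K=K(n,X)$. As $|Q|\ge(1-r)^n$ in $\overline\D$, we
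get $\mathcal E_{n,r}(H^\infty,X)\le K(1-r)^{-n}$. This settles the case
$n<\alpha$.

Let $n=\alpha$. Suppose that along a sequence $r\to1$ there are such functions
with $\|f\|_\infty\ge c(1-r)^{-n}$, where $c>0$ is fixed. After rotations we may
assume that $|f(1)|=\|f\|_\infty$. Then $|P(1)|\ge c$ and
$|Q(1)|\le(K/c)(1-r)^n$. Every factor of $|Q(1)|$ is at least $1-r$, so all the
$\lambda_j$ tend to $1$. A subsequence of the functions $f$ therefore converges
$\mu$-a.e.\ to $P_0/(1-z)^n$, where $P_0$ is a polynomial with $P_0(1)\ne0$. By
Fatou's lemma this limit belongs to $L^p(\mu)$. That is impossible, because
$|1-z|^{-\alpha p}$ is not $\mu$-integrable near $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

\begin{proof}
The function $\Phi$ is nondecreasing. By \eqref{eq:rho} and \eqref{eq:doubling},
$\Phi(\rho_\eps)\asymp\Phi\big(1-\frac{1-r}n\big)$ for each fixed
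$\eps\in(0,\frac12]$. Proposition \ref{prop:key} and \eqref{eq:B} give
$C_{n,r}(X,H^\infty)\le2\Phi(\rho_{1/2})$, which is the upper bound.

For the lower bound, note that $\rho_\eps\le\rho_{1/2}$. By \eqref{eq:rho} and
\eqref{eq:doubling},
$\Phi(\rho_{1/2})\le D\big(4\log\frac1\eps\big)^\kappa\,\Phi(\rho_\eps)$. So we
can fix $\eps\le\frac12$, depending only on $D$ and $\kappa$, such that
\[
2\eps\,\Phi(\rho_{1/2})\le\tfrac14\Phi(\rho_\eps).
\]
Choose $f$ with $\|f\|_X\le1$ and $w=\rho_\eps\zeta$, $\zeta\in\T$, such that
$|f(w)|\ge\frac12\Phi(\rho_\eps)$. Let $\sigma=(r\zeta,\dots,r\zeta)\in\D^n$, and
let $g\in H^\infty$ interpolate $f$ on $\sigma$. By \eqref{eq:B},
$|B_\sigma(w)|=\eps$ and $|B_\sigma|\ge\frac12$ on $\rho_{1/2}\T$. The maximum
principle for $(f-g)/B_\sigma$ in $\{|z|\le\rho_{1/2}\}$ gives
\[
\tfrac12\Phi(\rho_\eps)-\|g\|_\infty\le|f(w)-g(w)|
\le2\eps\big(\Phi(\rho_{1/2})+\|g\|_\infty\big)
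\le\tfrac14\Phi(\rho_\eps)+\|g\|_\infty.
\]
Hence $\|g\|_\infty\ge\frac18\Phi(\rho_\eps)$, as required.
\end{proof}

\end{document}
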